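\documentclass[12pt]{article}
\usepackage[title]{appendix}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{{\sc Example}}
\newtheorem{remark}{{\sc Remark}}

\newcommand{\RH}{\textsc{Rev}^{\mathrm H}}
\newcommand{\RI}{\textsc{Rev}^{\mathrm I}}
\newcommand{\MH}{\mathcal M^{\mathrm H}}
\newcommand{\MI}{\mathcal M^{\mathrm I}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1:}}
\newcommand{\eop}{\hfill$\blacksquare$}
\allowdisplaybreaks

\begin{document}

\title{\textbf{\large Identical and Heterogeneous Objects without Exchangeability:\\
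sharp bounds on the equivalence between the two models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bikhchandani and Mishra proved that selling $n$ heterogeneous objects to one additive buyer with an exchangeable prior is equivalent to selling $n$ identical units whose marginal values are the sorted object values. We determine what remains of this equivalence when its hypotheses are dropped. (i) For an arbitrary prior, the ratio of the two optimal revenues lies between $1$ and $n!$. Over priors invariant under a given group of relabelings, the largest ratio is exactly the index of the group. (ii) If the buyer's ranking of the objects is independent of her sorted values, the ratio is at most $n$, and this is asymptotically tight even when the ranking is known. (iii) With any number of independent buyers and exchangeable priors, Bayesian mechanisms translate between the two models after scaling by constants, and we find the best constant in each direction.
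\end{abstract}

\section{Introduction}

We compare two problems of a revenue-maximizing seller. In the heterogeneous-objects model she has $n$ distinct objects, and the buyer has additive private values. In the identical-objects model she has $n$ units of one object, and the buyer has decreasing marginal values. Sorting the values turns a prior for the first model into a prior for the second.

The main theorem of \citet{BM24} matches the symmetric mechanisms of the first model with the mechanisms of the second. It concludes that the two optimal revenues are equal when the prior is exchangeable. This lets a seller work in the smaller identical-objects model. Exchangeability is a demanding hypothesis, however, and the theorem does not say how much the seller loses when it fails. Nor does it cover more than one buyer. We prove three theorems that address these limitations.

First, we remove exchangeability altogether (Theorem~\ref{th:main}). The heterogeneous-objects revenue is at least the identical-objects revenue, and at most $\kappa$ times that revenue, where $\kappa\in[1,n!]$ is the largest likelihood ratio between the prior and its symmetrization. The bound is short to prove. The main point is that it is the best possible for every $n$ and every $\kappa$. In particular, if the prior is known only to be invariant under a group $\Gamma$ of relabelings, then the worst-case ratio is exactly $n!/|\Gamma|$. The revenue equivalence of Bikhchandani and Mishra is the case in which this number is $1$.

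Second, we separate the two ingredients of exchangeability (Theorem~\ref{th:rank}). A density is exchangeable if and only if the buyer's ranking of the objects is independent of her sorted values and is uniformly distributed. Uniformity alone leaves the worst case at $n!$. Independence alone reduces it to $(1-o(1))\,n$. More generally, if only $r$ rankings can occur, the worst case is $(1-o(1))\,nr$ over a wide range of $r$.

Third, we allow $m$ independent buyers with exchangeable priors (Theorem~\ref{th:many}). Exact equivalence now fails in both directions. But a Bayesian mechanism for identical objects can be carried to heterogeneous objects after scaling by $1-(1-1/m)^m$, and a mechanism can be carried back after scaling by $n/(2n-1)$. Neither factor can be improved. Hence the ratio of optimal revenues always lies between $1-1/e$ and $2$.

The factor $n!$ may look too large, since there are only $n$ objects to sell. It arises because a slight tilt of the allocation toward the objects that the buyer claims to prefer induces her to reveal her ranking. Each of the $n!$ rankings then serves as a separate market. Provided the seller raises allocations in small steps, she can sell each step in every one of these markets at a different price.

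Symmetrization and the rank-preserving property also appear in \citet{DW12}. Recent work that uses the reduction to sorted values includes \citet{NO24} and \citet{Ch26}. When values are independent across objects, much smaller bounds than $n!$ follow from results on the grand bundle, which can be offered in both models: \citet{GH26} give the factor $n+1$, and \citet{Hu26} gives the factor $2$ for regular values. With correlated values, bundling guarantees no positive fraction of optimal revenue \citep{BCKW15,HN19}, so that approach gives no bound. We do not know of an earlier determination of the ratio for general priors. \citet{TW14} study the different question of symmetry across bidders.

Our examples use priors spread over many scales, a device of \citet{BCKW15} and \citet{HN19} that was developed further by \citet{PSW22}. The set system behind Theorem~\ref{th:rank} is a variant of the polynomial designs of \citet{NW94}. The scaling arguments for many buyers draw on contention resolution \citep{FV10,Al14} and on the decomposition of scaled fractional allocations \citep{LS11}.

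Section~\ref{se:models} sets up the two models. Section~\ref{se:one} treats one buyer with a general prior, and Section~\ref{se:many} treats many buyers. Section~\ref{se:disc} lists the constants that we have not determined. Proofs are collected in the appendix.

\section{The Two Models}\label{se:models}

Let $n\ge2$. In the {\bf heterogeneous-objects model} $\MH$, a type is a vector $v\in\mathbb R^n_+$ and an allocation is a vector $q\in[0,1]^n$. In the {\bf identical-objects model} $\MI$, types and allocations belong respectively to
\[
C=\{v: v_1\ge\dots\ge v_n\ge0\}\qquad\text{and}\qquad \Delta=\{q:1\ge q_1\ge\dots\ge q_n\ge0\}.
\]
Here $q_k$ is the probability of receiving at least $k$ units. In both models, a buyer who pays $t$ has payoff $v\cdot q-t$.

A mechanism is a Borel map $v\mapsto(q(v),t(v))$. It is {\bf admissible} if $t\ge0$ and, for all types $v,v'$,
\[
v\cdot q(v)-t(v)\ \ge\ \max\{0,\ v\cdot q(v')-t(v')\}.
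\]
Thus it is incentive compatible (IC) and individually rational (IR). A closed menu of allocation--price pairs, with nonnegative prices and containing $(0,0)$, defines an admissible mechanism in which the buyer breaks ties in the seller's favor. As usual, neither the restriction $t\ge0$ nor the inclusion of types outside the support affects optimal revenue \citep[see][]{HR15}.

A {\bf prior} is any Borel probability measure on the type space. We write $\RH(F)$ and $\RI(G)$ for the suprema of expected payments over admissible mechanisms. They may be infinite.

\subsection{Passing Between the Models}

Let $\Sigma$ be the group of permutations of $\{1,\dots,n\}$, acting on vectors by $(\sigma v)_{\sigma(k)}=v_k$. Let $v\dn\in C$ be the decreasing rearrangement of $v$. If $V$ has law $F$, then $\sigma F$ is the law of $\sigma V$, and the {\bf sorted prior} $F\dn$ is the law of $V\dn$. The {\bf symmetrization} of $F$ is
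\[
F^s=\frac1{n!}\sum_{\sigma\in\Sigma}\sigma F=\frac1{n!}\sum_{\sigma\in\Sigma}\sigma F\dn .
\]
For a subgroup $\Gamma$ of $\Sigma$, a prior is {\bf $\Gamma$-invariant} if $\gamma F=F$ for all $\gamma\in\Gamma$. It is {\bf exchangeable} if it is $\Sigma$-invariant.

\begin{defn}
The {\bf symmetric extension} of a mechanism $(q,t)$ in $\MI$ charges type $v$ the payment $t(v\dn)$ and allocates the average of $\sigma q(v\dn)$ over all $\sigma$ with $\sigma v\dn=v$. The {\bf rank average} of a mechanism $(q,t)$ in $\MH$ is the restriction to $C$ of
\[
\bar q(v)=\frac1{n!}\sum_{\sigma}\sigma^{-1}q(\sigma v),\qquad \bar t(v)=\frac1{n!}\sum_\sigma t(\sigma v).
\]
\end{defn}

The next lemma restates the theorem of \citet{BM24} in the form we need. We include its short proof because our priors may have atoms and ties.

\begin{lemma}\label{le:bm}
Let $F$ be any prior in $\MH$.
\begin{itemize}
\item[(i)] The symmetric extension of an admissible mechanism in $\MI$ is admissible in $\MH$. It earns under $F$ what the original earns under $F\dn$.
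\item[(ii)] The rank average of an admissible mechanism in $\MH$ is admissible in $\MI$. It earns under $F\dn$ what the original earns under $F^s$.
\end{itemize}
In particular, $\RI(F\dn)=\RH(F^s)$.
\end{lemma}

\subsection{Priors on Many Scales}

Fix vectors $x^1,\dots,x^K\in\mathbb R^n_+$, a subgroup $\Gamma$, and a number $L\ge2$. Let $F_L$ be the following $\Gamma$-invariant prior. For $k=1,\dots,K$, with probability $L^{-k}$ the type is $L^k\gamma x^k$, where $\gamma$ is uniform on $\Gamma$. With the remaining probability the type is $0$. Write $w^k=(x^k)\dn$.

Revenue under $F_L$ is governed by a sum of gaps, as in \citet{HN19} and \citet{PSW22}.

\begin{lemma}\label{le:scale}
\begin{itemize}
\item[(i)] Suppose that $g>0$ and $a^1,\dots,a^K\in[0,1]^n$ satisfy $x^k\cdot a^k\ge g$ for all $k$, and $x^k\cdot(a^k-\gamma a^j)\ge g$ for all $j<k$ and $\gamma\in\Gamma$. Then $\RH(F_L)\ge Kg$.
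\item[(ii)] With the convention $q^0=0$,
\[
\RI(F_L\dn)\ \le\ \max_{q^1,\dots,q^K\in\Delta}\ \sum_{k=1}^K\ \min_{0\le j<k}w^k\cdot(q^k-q^j)\ +\ \frac KL\max_k\|w^k\|_1 .
\]
\end{itemize}
\end{lemma}

\section{The Equivalence without Exchangeability}\label{se:one}

For priors with $0<\RI(F\dn)<\infty$, define the {\bf revenue ratio}
\[
R(F)=\frac{\RH(F)}{\RI(F\dn)} .
\]
We measure the asymmetry of a prior in two ways. Inequalities between measures are required to hold on every Borel set.

\begin{defn}
Let $\kappa(F)$ be the least $\kappa$ such that $F\le\kappa F^s$. Let $\rho(F)$ be the least value of $\sum_\sigma\rho_\sigma$ over nonnegative weights such that $F\le\sum_\sigma\rho_\sigma\,\sigma F\dn$.
\end{defn}

If $F$ has a density and $\pi_\sigma(w)$ is the probability of ranking $\sigma$ given the sorted values $w$, then
\[
\kappa(F)=n!\,\max_\sigma\,\operatorname*{ess\,sup}_w\pi_\sigma(w),\qquad
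\rho(F)=\sum_\sigma\operatorname*{ess\,sup}_w\pi_\sigma(w).
\]
So $\kappa(F)=1$ exactly when $F$ is exchangeable, and $\rho(F)=1$ exactly when the ranking is independent of the sorted values.

\subsection{Arbitrary Priors}

\begin{theorem}\label{th:main}
Let $\Gamma$ be a subgroup of $\Sigma$, possibly trivial, and let $N=n!/|\Gamma|$.
\begin{itemize}
\item[(i)] Every prior $F$ satisfies
\[
\RI(F\dn)\ \le\ \RH(F)\ \le\ \kappa(F)\,\RI(F\dn).
\]
If $F$ is $\Gamma$-invariant, then $\kappa(F)\le N$.
\item[(ii)] For every $\kappa\in[1,N]$, the supremum of $R(F)$ over $\Gamma$-invariant priors with $\kappa(F)\le\kappa$ is exactly $\kappa$. This remains true if $F$ is required to have a positive density on $[0,1]^n$.
\end{itemize}
In particular, the supremum of $R(F)$ is $N$ over $\Gamma$-invariant priors, and $n!$ over all priors.
\end{theorem}

The last sentence of part (ii) places the lower bound inside the class of priors used by \citet{BM24}. The theorem also shows that their hypothesis cannot be replaced by any weaker invariance.

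\begin{cor}\label{co:iff}
The two optimal revenues agree for every $\Gamma$-invariant prior if and only if $\Gamma=\Sigma$.
\end{cor}

For instance, suppose the objects fall into classes of sizes $n_1,\dots,n_k$ and are exchangeable within classes. The worst-case ratio is then $n!/(n_1!\cdots n_k!)$. Invariance under cyclic shifts makes all marginal distributions equal, yet it allows the ratio $(n-1)!$.

The following example shows the simplest way in which labels help.

\begin{example}\label{ex:n}
{\em For $k=1,\dots,n$, with probability $L^{-k}$ the buyer values object $k$ at $L^k$ and all other objects at zero. Otherwise she values nothing. Separate prices earn $n$. In $\MI$ only the first unit has value, and no price for it earns more than $L/(L-1)$. So the ratio approaches $n$.\eop}
\end{example}

Here each object is used once. To reach $n!$, we take types whose sorted values all lie on one ray through a strictly decreasing vector. The identical-objects problem is then one-dimensional. In $\MH$ the seller offers an almost uniform lottery over the objects, tilted toward the reported ranking, and raises its scale in many small rounds. Within a round the tilt keeps the rankings apart, so each round is sold $n!$ times.

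\begin{remark}\label{re:unif}\em
The supremum is still $n!$ if all rankings must be equally likely. Let $F$ have a density, and let it give probability $\pi_\sigma$ to ranking $\sigma$. Let $F_0$ have a density on $[0,\delta]^n$ and give that ranking probability $(1-\pi_\sigma)/(n!-1)$. Under $F/n!+(1-1/n!)F_0$ the ranking is uniform. In either model, optimal revenue under this mixture is within $n\delta$ of $1/n!$ times optimal revenue under $F$.\hfill$\Box$
\end{remark}

The lower bound in Theorem~\ref{th:main}(i) gives an exact equivalence for a seller who knows only the distribution of sorted values.

\begin{cor}\label{co:robust}
For every prior $G$ on $C$,
\[
\RI(G)\ =\ \min_{F:\,F\dn=G}\RH(F)\ =\ \sup_{(q,t)}\ \inf_{F:\,F\dn=G}\ \int t\,dF,
\]
where $(q,t)$ ranges over admissible mechanisms in $\MH$.
\end{cor}

\subsection{Priors with Few Rankings}

Say that $F$ {\bf has at most $r$ rankings} if it is concentrated on a union of $r$ of the cones $\sigma C$. Such a prior has $\rho(F)\le r$.

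Suppose that $F$ is concentrated on $C$. The ranking then carries no information, and the two models have the same prior. They differ only in the constraint $q_1\ge\dots\ge q_n$. One might expect this constraint to be harmless, since it directs probability toward the objects that the buyer prefers. It is not.

\begin{example}\label{ex:known}
{\em Let $n=2$. The type is $L(1,1)$, $L^2(2,0)$ or $L^3(1,1)$ with probabilities $L^{-1}$, $L^{-2}$ and $L^{-3}$, and is $0$ otherwise. In $\MH$, offer object~2 at price $L$, object~1 at price $2L^2$, and both at price $L^3$. This earns $1+2+1=4$. In $\MI$, the sum in Lemma~\ref{le:scale}(ii) is at most
\[
(q^1_1+q^1_2)+2(q^2_1-q^1_1)+(2-q^2_1-q^2_2)\le3,
\]
because $q^1_2\le q^1_1$. So the ratio is at least $4/(3+6/L)$.\eop}
\end{example}

The seller gains by offering a low type the object that a higher type does not want. With many objects this gain is almost a factor of $n$.

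\begin{theorem}\label{th:rank}
\begin{itemize}
\item[(i)] Every prior $F$ satisfies $\RH(F)\le n\,\rho(F)\,\RI(F\dn)$.
\item[(ii)] Let $r=r(n)$ be positive integers with $\log r=o(n\log n)$. As $n\to\infty$, the supremum of $R(F)$ over priors with at most $r$ rankings is $(1-o(1))\,nr$.
\end{itemize}
In particular, $R(F)\le n$ whenever the ranking is independent of the sorted values. This bound is asymptotically tight, even for priors concentrated on $C$.
\end{theorem}

For part (i), the seller divides all allocations by $n$ and adds a fixed, decreasing allocation free of charge. For part (ii), each type is obtained from a common vector by shifting a little value from position $j$ to position $j+1$, for $j$ in a sparse set. In $\MH$ the seller can exploit all these shifts at once. In $\MI$ she faces the constraint $\sum_j(q_j-q_{j+1})\le1$, which prevents this.

\section{Many Buyers}\label{se:many}

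There are now $m\ge2$ buyers with independent types. Buyer $i$ has an exchangeable prior $F_i$ in $\MH$ and the prior $F_i\dn$ in $\MI$. The priors may differ across buyers.

Given the reports, a mechanism in $\MH$ randomly assigns disjoint sets of objects to the buyers. A mechanism in $\MI$ randomly assigns numbers of units that sum to at most $n$. Buyer $i$'s {\bf interim rule} $(Q^i,T^i)$ gives her allocation probabilities and expected payment as functions of her report, when the others report truthfully. A mechanism is {\bf admissible} if every interim rule is an admissible one-buyer mechanism. This is Bayesian IC and interim IR, with nonnegative interim payments. Write $\RH$ and $\RI$ for the two optimal revenues, and set
\[
c_m=1-\Big(1-\frac1m\Big)^m>1-\frac1e,\qquad d_n=\frac n{2n-1}>\frac12 .
\]
To {\bf scale} an interim rule is to multiply both allocations and payments by a constant. This preserves IC and IR.

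\begin{theorem}\label{th:many}
\begin{itemize}
\item[(i)] Take the interim rules of an admissible mechanism in $\MI$. Their symmetric extensions, scaled by $c_m$, are the interim rules of an admissible mechanism in $\MH$.
\item[(ii)] Take the interim rules of an admissible mechanism in $\MH$. Their rank averages, scaled by $d_n$, are the interim rules of an admissible mechanism in $\MI$.
\item[(iii)] Consequently,
\[
c_m\,\RI\ \le\ \RH\ \le\ \Big(2-\frac1n\Big)\RI .
\]
\item[(iv)] The factor $d_n$ in (ii) cannot be increased for any $m,n\ge2$. If $m$ divides $n$, then the first inequality in (iii) can hold with equality, so the factor $c_m$ in (i) cannot be increased.
\end{itemize}
\end{theorem}

The two losses have different causes. In $\MH$, two buyers may want the same object although there are enough objects in total. In $\MI$, a lottery that treats all units alike must deliver either all of them or none. The second effect can make heterogeneous objects strictly more profitable.

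\begin{example}\label{ex:many}
{\em Let $m=n=2$ and $h\ge2$. Buyer~1 values one object, chosen at random, at $1$ and the other at $0$. With probability $1-1/h$, buyer~2 is low and has values $(1,1)$. Otherwise she is high, and values one random object at $h$ and the other at $0$.

In $\MH$, buyer~1 names an object and pays $1-1/(2h)$. Buyer~2 either pays $1$ for the object that buyer~1 did not name, or pays $h/2+1$ for an object of her choice, with priority over buyer~1. Either buyer may opt out. It is an equilibrium for the low type to take the first offer and the high type the second. The revenue is $5/2-1/(2h)$.

In $\MI$, let the low type have interim allocation $(y_1,y_2)$ and payment $t\le y_1+y_2$. By IC the high type pays at most $h-hy_1+t$. So buyer~2 pays at most $t+1-y_1\le1+y_2$ on average. Buyer~1 receives a unit with probability at most $1-(1-1/h)y_2$. The revenue is therefore at most $2+1/h$, and the ratio is at least $5/4-O(1/h)$.\eop}
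\end{example}

\section{Discussion}\label{se:disc}

The bound in Theorem~\ref{th:rank}(i) does not depend on marginal values being decreasing. Take any prior $F$ on $\mathbb R^n_+$ and read its coordinates, unsorted, as marginal values of successive units. The same proof shows that the optimal revenue from identical units lies between $\RH(F)/n$ and $\RH(F)$.

Theorem~\ref{th:main} is exact for every $n$. Two other constants remain undetermined. First, Theorem~\ref{th:rank} is sharp only asymptotically. For two objects and a known ranking, we know only that the worst-case ratio lies between $4/3$ and $2$. Second, the factor $2-1/n$ in Theorem~\ref{th:many} is the best possible for translating mechanisms, but we have not shown that it is the best possible for optimal revenues. For two objects, the worst-case ratio lies between $5/4$ and $3/2$. Our translations for many buyers also give Bayesian incentive compatibility only, and we make no claim about dominant strategies.

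\begin{appendices}
\section{Omitted Proofs}

\subsection{Proofs of Section~\ref{se:models}}

\pf{Lemma~\ref{le:bm}}
(i) Under the extension, a truthful type $v$ has payoff $v\dn\cdot q(v\dn)-t(v\dn)\ge0$. If she reports $v'$, she receives an average of permutations of the decreasing vector $q(v'^{\downarrow})$. By the rearrangement inequality, her payoff is then at most $v\dn\cdot q(v'^{\downarrow})-t(v'^{\downarrow})$. IC in $\MI$ therefore gives IC in $\MH$. The revenue claim holds because payments depend only on $v\dn$.

(ii) On $\mathbb R^n_+$, the mechanism $(\bar q,\bar t)$ is an average of admissible mechanisms, so it is admissible. It satisfies $\bar q(\tau v)=\tau\bar q(v)$ and $\bar t(\tau v)=\bar t(v)$ for all $\tau\in\Sigma$. Let $\tau$ exchange $i$ and $j$. The IC constraint against reporting $\tau v$ reads
\[
(v_i-v_j)\big(\bar q_i(v)-\bar q_j(v)\big)\ge0 .
\]
If $v_i=v_j$, then $\tau v=v$, and so $\bar q_i(v)=\bar q_j(v)$. Hence $\bar q(v)\in\Delta$ for all $v\in C$. Finally, $\int\bar t\,dF\dn=\int t\,dF^s$.

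Part (ii) gives $\RH(F^s)\le\RI(F\dn)$. Part (i), applied to $F^s$, gives the reverse inequality.\eop

\pf{Lemma~\ref{le:scale}}
(i) Offer $(0,0)$ and, for every $k$ and every $\gamma\in\Gamma$, the allocation $\gamma a^k$ at price $gL^k$. From $a^k$, type $L^kx^k$ obtains the payoff $L^k(x^k\cdot a^k-g)$. This is nonnegative, and it is at least $L^kx^k\cdot\gamma a^j$ for every $j<k$ and $\gamma\in\Gamma$. So she weakly prefers $a^k$ to every cheaper entry, and pays at least $gL^k$. The menu is $\Gamma$-invariant, so the same holds for each type $L^k\gamma x^k$. Each $k$ thus contributes at least $g$.

(ii) Let an admissible mechanism assign $(q^k,t^k)$ to type $L^kw^k$, and put $t^0=0$. Type $0$ pays nothing. By IC for $1\le j<k$, and by IR for $j=0$,
\[
L^{-k}t^k\le w^k\cdot(q^k-q^j)+L^{-k}t^j .
\]
For $1\le j<k$, IR gives $L^{-k}t^j\le\|w^j\|_1/L$. Minimize over $j$ and sum over $k$.\eop

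\subsection{Proofs of Section~\ref{se:one}}

We use a standard discounting argument \citep[see, for example,][]{RW18} to pass from finite priors to densities.

\begin{lemma}\label{le:cont}
In either model, let $V$ and $V'$ be random types with $\E\|V-V'\|_1\le\delta$, and let $0<\varepsilon<1$. Then optimal revenue from $V'$ is at least $(1-\varepsilon)$ times optimal revenue from $V$, less $\delta/\varepsilon$.
\end{lemma}

\noindent{\sc Proof:}
Take an admissible mechanism. Form the closure of its range, add $(0,0)$, and multiply all prices by $1-\varepsilon$. Suppose $v$ receives $(q,t)$ in the original mechanism, and $v'$ chooses $(q',(1-\varepsilon)t')$ from the new menu. Then
\[
v\cdot(q-q')\ge t-t',\qquad v'\cdot(q'-q)\ge(1-\varepsilon)(t'-t).
\]
Adding these gives $\varepsilon(t-t')\le(v-v')\cdot(q-q')\le\|v-v'\|_1$. So $v'$ pays at least $(1-\varepsilon)t-\|v-v'\|_1/\varepsilon$. Take expectations.\eop

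\pf{Theorem~\ref{th:main}}
(i) The first inequality is Lemma~\ref{le:bm}(i). Since payments are nonnegative, $F\le\kappa(F)F^s$ gives
\[
\RH(F)\le\kappa(F)\,\RH(F^s)=\kappa(F)\,\RI(F\dn).
\]
If $F$ is $\Gamma$-invariant, then $F^s\ge\frac1{n!}\sum_{\gamma\in\Gamma}\gamma F=F/N$.

(ii) The upper bound is part (i). The lower bound is trivial if $N=1$, so let $N>1$.

\medskip\noindent{\sc Step 1: a finite prior with ratio close to $N$.}
Fix $0<\varepsilon<1$. Choose a positive, strictly decreasing vector $x$ with $\|x\|_1=1$. Choose a strictly decreasing $a\in(1-\varepsilon,1]^n$, so that $1-\varepsilon<x\cdot a\le1$. By the strict rearrangement inequality,
\[
\eta=\min_{\tau\ne\mathrm{id}}(x\cdot a-x\cdot\tau a)>0 .
\]
Let $\sigma_1,\dots,\sigma_N$ represent the $N$ cosets $\Gamma\sigma$. Let $S_0=\lceil1/\eta\rceil$, and take an integer $S\ge S_0$.

Index the steps by pairs $(s,c)$, with $S_0\le s\le S$ and $1\le c\le N$, in lexicographic order. There are $K=N(S-S_0+1)$ steps. Put
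\[
x^{(s,c)}=\sigma_cx,\qquad a^{(s,c)}=\frac sS\,\sigma_ca,\qquad g=\frac{x\cdot a}S .
\]
We check the hypothesis of Lemma~\ref{le:scale}(i). We have $x^{(s,c)}\cdot a^{(s,c)}=sg\ge g$. Let $(s',c')$ precede $(s,c)$, and let $\gamma\in\Gamma$. If $s'<s$, the rearrangement inequality gives
\[
x^{(s,c)}\cdot\gamma a^{(s',c')}\le s'g\le sg-g .
\]
If $s'=s$, then $c'\ne c$, and so $\gamma\sigma_{c'}\ne\sigma_c$. Therefore
\[
x^{(s,c)}\cdot\big(a^{(s,c)}-\gamma a^{(s,c')}\big)\ge\frac{s\eta}S\ge\frac1S\ge g .
\]
Hence
\[
\RH(F_L)\ge Kg\ge N(1-\varepsilon)\,\frac{S-S_0+1}S .
\]

Every sorted direction $w^k$ equals $x$. Taking $j=k-1$ in Lemma~\ref{le:scale}(ii), the sum telescopes to $x\cdot q^K\le1$. So $\RI(F_L\dn)\le1+K/L$. Choosing $\varepsilon$ small, then $S$ large, and then $L$ large, we obtain a finitely supported $\Gamma$-invariant prior with ratio arbitrarily close to $N$.

\medskip\noindent{\sc Step 2: a positive density.}
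Rescaling values does not change the ratio, so assume that the type $V$ of Step~1 lies in $[0,\frac12]^n$. Let $U$ be independent of $V$ and uniform on $[0,1]^n$, and let $0<\delta\le\frac12$. Let $V'=V+\delta U$ with probability $1-\delta$, and $V'=U$ otherwise. The law $F'$ of $V'$ is $\Gamma$-invariant and has a positive density on $[0,1]^n$.

We have $\E\|V-V'\|_1\le2n\delta$, and sorting does not increase $\ell_1$ distances. Apply Lemma~\ref{le:cont} in both directions, with $\varepsilon=\sqrt\delta$. Both optimal revenues converge to those of $V$ as $\delta\to0$. So $R(F')$ can be made arbitrarily close to $N$.

\medskip\noindent{\sc Step 3: intermediate values of $\kappa$.}
Let $\theta=(\kappa-1)/(N-1)$ and $F''=\theta F'+(1-\theta)(F')^s$. This prior is $\Gamma$-invariant and has a positive density. It has the same sorted prior and the same symmetrization as $F'$. Since $F'\le N(F')^s$ and $\theta N+1-\theta=\kappa$,
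\[
\frac\kappa N\,F'\ \le\ F''\ \le\ \kappa\,(F')^s .
\]
The second inequality gives $\kappa(F'')\le\kappa$. The first gives $R(F'')\ge\frac\kappa NR(F')$, which is arbitrarily close to $\kappa$.\eop

\pf{Corollaries~\ref{co:iff} and~\ref{co:robust}}
The first corollary holds because $N=1$ if and only if $\Gamma=\Sigma$. For the second, a symmetric extension earns the same revenue under every $F$ with $F\dn=G$. So the third quantity is at least the first. The third is at most the second, trivially. The second is at most the first because $G^s$ has sorted prior $G$ and $\RH(G^s)=\RI(G)$.\eop

\pf{Theorem~\ref{th:rank}}
(i) Let $(q,t)$ be admissible in $\MH$. Define
\[
\tilde q_k(v)=\frac{n-k+q_k(v)}n,\qquad \tilde t(v)=\frac{t(v)}n .
\]
Then $\tilde q_k\in[0,1]$, and $\tilde q_k-\tilde q_{k+1}=(1+q_k-q_{k+1})/n\ge0$. So $\tilde q(v)\in\Delta$. The payoff from any report has been divided by $n$ and then raised by a nonnegative amount that does not depend on the report. Hence $(\tilde q,\tilde t)$ is admissible in $\MI$, and $\RH(F\dn)\le n\RI(F\dn)$.

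Relabeling the objects gives $\RH(\sigma F\dn)=\RH(F\dn)$. By the definition of $\rho(F)$,
\[
\RH(F)\le\rho(F)\,\RH(F\dn)\le n\,\rho(F)\,\RI(F\dn).
\]

(ii) The upper bound $nr$ follows from part (i). For the lower bound, let $\ell$ be the least positive integer with $\ell!\ge r$. The hypothesis on $r$ gives $\ell=o(n)$. Let $p$ be the largest prime with $\ell+2p(p+1)\le n$. By the prime number theorem, $2p^2=(1-o(1))n$. Assume that $n$ is large enough that $p>10$.

\medskip\noindent{\sc Step 1: a family of sets.}
Identify the field with $p$ elements with $\{0,\dots,p-1\}$. For each of the $p^{11}$ polynomials $f$ of degree at most $10$ over this field, let $T_f$ consist of the integers
\[
\ell+1+(p+1)i+f(i)\quad\text{and}\quad \ell+1+(p+1)(p+i)+\big(p-1-f(i)\big),\qquad 0\le i<p .
\]
These sets lie in $\{\ell+1,\dots,n-1\}$ and have the following properties.
\begin{itemize}
\item[(a)] $T_f$ has $2p$ elements, no two of them consecutive.
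\item[(b)] The sum of the elements of $T_f$ does not depend on $f$.
\item[(c)] If $f\ne f'$, then $|T_f\cap T_{f'}|\le20$, because $f$ and $f'$ agree at no more than $10$ points.
\item[(d)] If $f-f'$ is a nonzero constant, then $T_f$ and $T_{f'}$ are disjoint.
\end{itemize}
Group the polynomials into $p^{10}$ blocks of size $p$, two polynomials being in the same block if they differ by a constant. List the polynomials block by block.

\medskip\noindent{\sc Step 2: the prior.}
Let $e_j$ be the $j$th unit vector. Let $z_i=n^2(n+1-i)$, so that $\|z\|_1\le n^4$. Let $b_i=(\ell+1-i)/\ell$ for $i\le\ell$, and $b_i=0$ for $i>\ell$. Define
\[
w^f=z+\sum_{j\in T_f}(e_{j+1}-e_j),\qquad a^f=b+\sum_{j\in T_f}e_{j+1} .
\]
Each $w^f$ is positive and strictly decreasing, and each $a^f$ lies in $[0,1]^n$.

Choose distinct permutations $\tau_1=\mathrm{id},\tau_2,\dots,\tau_r$ that fix every index above $\ell$. Index the steps by pairs $(f,c)$ with $1\le c\le r$, in lexicographic order. Put $x^{(f,c)}=\tau_cw^f$ and $a^{(f,c)}=\tau_ca^f$. Let $F_L$ be the resulting prior, with $\Gamma$ trivial. It has at most $r$ rankings, and it is concentrated on $C$ when $r=1$.

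\medskip\noindent{\sc Step 3: revenue in $\MH$.}
By (a) and (b), the number $Z=\sum_{j\in T_f}z_{j+1}$ does not depend on $f$. For any two steps,
\[
x^{(f,c)}\cdot a^{(f',c')}=z\cdot\tau_c^{-1}\tau_{c'}b+Z+|T_f\cap T_{f'}|-|T_f\cap(T_{f'}+1)| .
\]
If the steps coincide, this equals $z\cdot b+Z+2p$, by (a). If $f'\ne f$, it is at most $z\cdot b+Z+20$, by (c) and the rearrangement inequality. If $f'=f$ and $c'\ne c$, put $\tau=\tau_c^{-1}\tau_{c'}\ne\mathrm{id}$. The value then falls short of $z\cdot b+Z+2p$ by
\[
z\cdot b-z\cdot\tau b=\frac{n^2}{2\ell}\sum_{i\le\ell}\big(i-\tau(i)\big)^2\ \ge\ \frac{n^2}\ell\ \ge\ 2p .
\]
So Lemma~\ref{le:scale}(i) applies with $g=2p-20$, and
\[
\RH(F_L)\ge r\,p^{11}(2p-20).
\]

\medskip\noindent{\sc Step 4: revenue in $\MI$.}
The sorted direction at step $(f,c)$ is $w^f$. Fix allocations $q^{(f,c)}\in\Delta$. Let $\bar q^{\,\beta}\in\Delta$ be the average of $q^{(f,r)}$ over the polynomials $f$ in block $\beta$, and let $\bar q^{\,0}=0$.

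We bound each minimum in Lemma~\ref{le:scale}(ii). At a step $(f,c)$ with $c>1$, we compare with step $(f,c-1)$. At a step $(f,1)$ in block $\beta$, we compare with $\bar q^{\,\beta-1}$, which is valid because a minimum is at most an average. The $r$ steps belonging to $f$ then telescope, and together contribute at most $w^f\cdot(q^{(f,r)}-\bar q^{\,\beta-1})$.

For $q\in\Delta$ we have $w^f\cdot q=z\cdot q-\sum_{j\in T_f}(q_j-q_{j+1})$. The differences $q_j-q_{j+1}$ are nonnegative and sum to at most $1$. Using (d) for the second inequality,
\[
\sum_{f\in\text{block }\beta}w^f\cdot q^{(f,r)}\le p\,z\cdot\bar q^{\,\beta},\qquad
\sum_{f\in\text{block }\beta}w^f\cdot\bar q^{\,\beta-1}\ge p\,z\cdot\bar q^{\,\beta-1}-1 .
\]
So block $\beta$ contributes at most $p\,z\cdot(\bar q^{\,\beta}-\bar q^{\,\beta-1})+1$. Summing over the $p^{10}$ blocks gives
\[
\limsup_{L\to\infty}\RI(F_L\dn)\le p\,n^4+p^{10}.
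\]
Together with Step~3, and since $n^4=O(p^8)$, this yields
\[
\liminf_{L\to\infty}R(F_L)\ \ge\ r\,\frac{2p^2(1-10/p)}{1+n^4/p^9}\ =\ (1-o(1))\,nr .
\]
This completes the proof.\eop

\subsection{Proofs of Section~\ref{se:many}}

We need two rounding lemmas. The first is a form of the fair contention resolution of \citet{FV10}. The second expresses the integrality gap of the multiple-choice knapsack problem as a decomposition, in the manner of \citet{LS11}.

\begin{lemma}\label{le:crs}
Suppose that $m$ buyers request one object independently, with probabilities $y_i$ satisfying $\sum_iy_i\le1$. There is a rule for assigning the object to at most one requester such that each buyer, if she requests it, receives it with probability exactly $c_m$.
\end{lemma}

\noindent{\sc Proof:}
Give each set of requesters a supply equal to its probability, which may be sent to any of its members. Give buyer $i$ the demand $c_my_i$. By the max-flow min-cut theorem, all demands can be met exactly if every set $A$ of buyers satisfies
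\[
c_m\sum_{i\in A}y_i\le1-\prod_{i\in A}(1-y_i).
\]
Let $s=\sum_{i\in A}y_i\le1$. By the arithmetic--geometric mean inequality, the right side is at least $1-(1-s/m)^m$. This function of $s$ is concave, vanishes at $0$, and equals $c_m$ at $1$. So it is at least $c_ms$.

The flow defines the rule for buyers with $y_i>0$. If a buyer with $y_i=0$ requests the object, give it to her with probability $c_m$, and otherwise to nobody, breaking ties among such buyers arbitrarily. Her request is a null event for the other buyers, so it does not affect their probabilities.\eop

\begin{lemma}\label{le:knap}
Let $\nu_1,\dots,\nu_m$ be distributions on $\{0,\dots,n\}$ whose means sum to at most $n$. There are jointly distributed nonnegative integers $N_1,\dots,N_m$ such that $\sum_iN_i\le n$ always, and $\Pr[N_i=k]=d_n\nu_i(k)$ for all $i$ and all $k\ge1$.
\end{lemma}

\noindent{\sc Proof:}
The profiles $(\nu_i)$ satisfying the hypothesis form a polytope, namely a product of simplices cut by one half-space. The conclusion is preserved under mixtures, so it suffices to treat a vertex.

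If every $\nu_i$ is a point mass, serve all buyers with probability $d_n$, and serve nobody otherwise.

Any other vertex lies on an edge of the product of simplices and has total mean exactly $n$. So one buyer $i$ has probability $\theta\in(0,1)$ on some $k'$ and probability $1-\theta$ on some $k<k'$. The other buyers have point masses, with total $M$. Then $\theta(k'-k)=n-M-k$ is an integer smaller than $k'-k$. Hence $\theta\le1-1/n$. Use the following three assignments:
\begin{itemize}
\item with probability $d_n(1-\theta)$, serve the others and give $k$ units to buyer $i$;
\item with probability $d_n\theta$, serve only the others;
\item with probability $d_n\theta$, give $k'$ units to buyer $i$ and serve nobody else.
\end{itemize}
Each is feasible, and their total probability is $d_n(1+\theta)\le1$. With the remaining probability, serve nobody.\eop

\pf{Theorem~\ref{th:many}}
(i) Let $(Q^i,T^i)$ be the interim rules in $\MI$, and let $(\hat Q^i,\hat T^i)$ be their symmetric extensions. These are admissible by Lemma~\ref{le:bm}(i).

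Given her report $v$, let buyer $i$ request object $j$ with probability $\hat Q^i_j(v)$, independently of the other buyers. Since $F_i$ is exchangeable, her ex ante probability of requesting an object is the same for all objects. It equals
\[
y_i=\frac1n\int\sum_kQ^i_k\,dF_i\dn .
\]
The original mechanism assigns at most $n$ units, so $\sum_iy_i\le1$. Assign each object by Lemma~\ref{le:crs}, and charge buyer $i$ the amount $c_m\hat T^i(v)$. Her interim rule is then $c_m(\hat Q^i,\hat T^i)$.

(ii) Let $(\bar Q^i,\bar T^i)$ be the rank averages of the interim rules in $\MH$. By Lemma~\ref{le:bm}(ii) they are admissible in $\MI$. In particular $\bar Q^i(w)\in\Delta$.

Given sorted reports $w^1,\dots,w^m$, draw independent uniform permutations $\sigma_1,\dots,\sigma_m$. Simulate the given mechanism at the reports $\sigma_iw^i$, and let $S_i$ be the set that it assigns to buyer $i$. By exchangeability, the simulated report of a truthful buyer $j$ has law $F_j$. So if buyer $i$ reports $w$ and the others are truthful,
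\[
\Pr[\sigma_i(k)\in S_i]=\bar Q^i_k(w)\qquad(1\le k\le n).
\]
Let $Y$ be a random variable on $\{0,\dots,n\}$ with $\Pr[Y\ge k]=\bar Q^i_k(w)$. For $0\le j\le n$,
\[
\E(Y-j)^+=\sum_{k>j}\bar Q^i_k(w)=\E\big|S_i\cap\{\sigma_i(j+1),\dots,\sigma_i(n)\}\big|\ \ge\ \E\big(|S_i|-j\big)^+ ,
\]
with equality at $j=0$. Thus $Y$ dominates $|S_i|$ in the convex order.

The theorem of \citet{St65} states that two distributions so ordered have a martingale coupling. That is, there are distributions $\nu^{i,w}_s$ on $\{0,\dots,n\}$, for $s=0,\dots,n$, such that $\nu^{i,w}_s$ has mean $s$ and
\[
\sum_s\Pr[|S_i|=s]\;\nu^{i,w}_s(k)=\Pr[Y=k]\qquad\text{for all }k .
\]

The new mechanism runs the simulation and sets $\nu_i=\nu^{i,w^i}_{|S_i|}$. The means of these distributions sum to $\sum_i|S_i|\le n$. It then assigns units by Lemma~\ref{le:knap}, and charges buyer $i$ the amount $d_n\bar T^i(w^i)$. A buyer who reports $w$ receives exactly $k\ge1$ units with interim probability $d_n\Pr[Y=k]$. Her interim rule is therefore $d_n(\bar Q^i,\bar T^i)$. Both the coupling and the rounding are chosen from finite-dimensional polytopes. Taking the lexicographically least choice makes them Borel functions of the data.

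(iii) Since $F_i^s=F_i$, symmetric extension and rank averaging both preserve each buyer's expected payment. Apply (i) and (ii).

(iv) Let buyer~1's values be almost surely distinct. In $\MH$, give buyer~1 her favorite object, breaking ties uniformly, and give buyer~2 all the other objects. Charge nothing. This mechanism is admissible. The rank-averaged interim allocation of buyer~1 is almost surely $(1,0,\dots,0)$, and that of buyer~2 is $(1-\frac1n)(1,\dots,1)$.

Suppose these can be implemented in $\MI$ after scaling by $d$. Then buyer~1 receives a unit with probability $d$, and buyer~2 receives all $n$ units with probability $d(1-\frac1n)$. These events are disjoint. So $d(2-\frac1n)\le1$, which is $d\le d_n$.

Finally, suppose $m$ divides $n$. Let each buyer value a uniformly random set of $n/m$ objects at $1$ each, and the other objects at $0$. In $\MI$, selling $n/m$ units to each buyer at a unit price of $1$ earns $n$, which is the entire surplus. In $\MH$, a given object is valued by at least one buyer with probability $c_m$. So the expected surplus, and hence the revenue, is at most $c_mn$. By (iii), $\RH=c_m\RI$.\eop

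\end{appendices}

\end{document}
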